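\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry}
\newcounter{result}
\newtheorem{theorem}[result]{Theorem}
\newtheorem{proposition}[result]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{\Large Strategy-Proof Voting under Subjective Expected Utility\\ without Unanimity or Anonymity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the strategy-proof social choice functions that select an act for voters with strict subjective expected utility preferences. No other axiom is imposed, and the set of feasible acts is arbitrary. These functions are the products of votes between two sub-acts, bilateral exchanges of events, and a two-stage rule in which the voters' rankings of outcomes determine menus and ballots, subject to two coherence conditions. For anonymous functions we solve the conditions explicitly: every factor is constant, a quota vote between two sub-acts, or a \emph{relay} of ballots and menus on two outcomes. The first result removes both anonymity and range-unanimity from the characterization of Bahel (2024). The second identifies the anonymous rules that range-unanimity excludes.
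\end{abstract}

\emph{JEL classification}: D71, D81, D82

\medskip
\textbf{Keywords}: {\small social act, subjective expected utility, strategy-proofness, anonymity.}

\section{Introduction}

A group that adopts a contingency plan must deal with two kinds of disagreement. Its members value the possible outcomes differently, and they differ about which contingencies are likely. Both tastes and beliefs are private information. This paper determines which voting procedures give the members no reason to misreport either.

\subsection{Problem and main axioms}

A plan is an \emph{act} in the sense of \citet{savage}: it assigns an outcome to each state of nature. Voters compare acts by subjective expected utility (SEU). A social choice function is \emph{strategy-proof} if truthful reporting is a dominant strategy, and \emph{anonymous} if it ignores the voters' names.

The known characterizations in this model assume some form of unanimity. \citet{bs20} require that a common favorite among all feasible acts be selected. \citet{bahel} assumes anonymity and \emph{range-unanimity}, which makes the same demand within the product of the statewise ranges of the rule. Both axioms force the range to be a product set in the following sense: the outcomes that a voter likes best in the separate states can always be obtained together. This excludes even a majority vote between two typical plans. It is especially restrictive when a constraint links different states.

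\subsection{Illustration: planning for a water shortage}\label{illus}

A council prepares for three possible causes of a shortage: drought, pipe failure and contamination. In each case it can ration water ($a$) or import it ($b$). The supplier will cover at most two cases, so the plan that always imports is infeasible. No range-unanimous rule can then use both outcomes in all three states. The following rule does.
\begin{itemize}
\item If at least two members prefer $a$ to $b$, water is rationed in every state.
\item If exactly one does, it is rationed in a drought and in one other state, chosen by that member.
\item If none does, it is rationed only in a drought, unless all members would rather ration only after a pipe failure.
\end{itemize}
This rule is anonymous and strategy-proof. It cannot be split into independent rules on smaller events, because the decision about a pipe failure passes from a collective vote to an individual menu. It is an example of what we call a relay factor.

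\subsection{Main contribution and results}

Proposition \ref{factor} shows that strategy-proofness alone has a strong structural consequence. Once the voters' rankings of the \emph{outcomes} are fixed, the state space splits into cells. On each cell the sub-act is constant, is chosen by one voter from a menu, or is decided by a vote between two sub-acts.

Theorem \ref{general} determines how these arrangements may vary with the rankings, and so characterizes all strategy-proof social choice functions. Theorem \ref{anon} gives an explicit list of the anonymous ones. Both results hold for any finite numbers of voters, states and outcomes, and for any feasible set. Proofs are in the appendix.

\subsection{Related literature}

The closest work is \citet{bahel}. He shows that anonymous, strategy-proof and range-unanimous rules are products of constant, simple, quasi-dictatorial, dyadic and iso-filtering factors. Our relay factors extend the last three types. We borrow his notion of factorization and his application of the Gibbard--Satterthwaite theorem to beliefs concentrated on one state. \citet{bs20} show that, when all acts are feasible and there are at least three outcomes, the unanimous strategy-proof rules are the locally bilateral top selections. They also treat state-dependent sets of available outcomes. Our exchange factors are their bilaterally consensual rules, applied to a subset of outcomes. \citet{pp} show that obvious strategy-proofness reduces the unanimous rules to dictatorships. Our proofs use none of these characterizations.

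Decompositions into dictatorial and binary components are known for additive preferences over sets of objects \citep{bmn,st,bs21}. The picking-exchange mechanisms of \citet{abcm} play this role when goods are divided between two agents. Under SEU one valuation function applies in all states, so the decomposition can change with the reported valuations.

We use option sets as in \citet{bp}. We also compare the effects of small changes in two voters' reports, an idea found in the analysis of random rules by \citet{g77} and \citet{bbs}. What makes the comparison effective here is that a utility difference is a bilinear polynomial in valuations and beliefs, and so has very few divisors.

\section{The model}

The sets of voters $N=\{1,\dots,n\}$, states $\Omega$ and outcomes $X$ are finite and nonempty, with $n,|X|\ge2$. An \emph{act} is an element of $X^\Omega$, and a \emph{sub-act} on an event $Z\subseteq\Omega$ is an element of $X^Z$. We write $f_Z$ for the restriction of $f$ to $Z$, $xZ$ for a constant sub-act, $\oplus$ for concatenation, and $\bar Z=\Omega\setminus Z$.

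\subsection{Preferences}

A \emph{type} is a pair $t=(v,p)\in T=\mathbb R^X\times\mathbb R_{++}^\Omega$. It evaluates $f\in X^Z$ by
\[
U_f(t)=\sum_{\omega\in Z}p(\omega)v(f(\omega)).
\]
It is convenient not to normalize $v$ or $p$; types with the same normalization are treated as the same report. As in \citet{bs20} and \citet{bahel}, the domain $\D\subset T$ consists of the types that are never indifferent between distinct acts.

The \emph{ranking} $R_i$ of voter $i$ is the linear order that $v_i$ induces on $X$. The \emph{section} of $R=(R_1,\dots,R_n)$ is the set of profiles in $\D^N$ with these rankings.

\subsection{Social choice functions and axioms}

Let $\mathcal F\subseteq X^\Omega$ be any nonempty set of feasible acts. A \emph{social choice function} (SCF) is a map $\varphi:\D^N\to\mathcal F$. Let $Y_\omega$ be the set of outcomes that it selects in state $\omega$.

The SCF is \emph{strategy-proof} if
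\[
U_{\varphi(t)}(t_i)\ge U_{\varphi(t_i',t_{-i})}(t_i)\qquad\text{for all } i\in N,\ t\in\D^N,\ t'_i\in\D.
\]
It is \emph{anonymous} if permuting the voters' reports never changes the selected act. Neither axiom refers to $\mathcal F$. The rules available for a given $\mathcal F$ are therefore those described below whose range lies in $\mathcal F$.

\section{Factorization}

A \emph{factor} on an event $Z$ selects a sub-act on $Z$ as a function of the valuations and the beliefs conditional on $Z$. A \emph{product} of factors on the cells of a partition of $\Omega$ concatenates their selections. Since utility adds across cells, a product of strategy-proof factors is strategy-proof.

A \emph{ballot} on $Z$ consists of two sub-acts $f,g$ that differ in every state of $Z$ and a non-decreasing \emph{committee} $h:2^N\to\{0,1\}$ that depends on at least two voters. It selects $f$ if $h(C)=1$, where $C$ is the set of voters who prefer $f$ to $g$, and it selects $g$ otherwise. It is a \emph{quota ballot} if $h(C)=1$ exactly when $|C|\ge q$, for some $q\in\{1,\dots,n\}$. A ballot is
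\begin{itemize}
\item \emph{simple} if $f=aZ$ and $g=bZ$;
\item a \emph{swap} if $f=aE\oplus bF$ and $g=bE\oplus aF$, with $E,F\ne\emptyset$;
\item \emph{mixed} otherwise, that is, if the pair $\{f(\omega),g(\omega)\}$ varies with $\omega$.
\end{itemize}
A voter can \emph{impose} $f$ if her vote for $f$ ensures its selection. No voter can impose both sub-acts, since $h$ would then depend on her alone. Nor can two voters impose opposite sub-acts.

A \emph{constitution} on an event divides it into three kinds of cells: \emph{fixed states}, each with a prescribed outcome; a possibly empty \emph{private event} $P_i$ for each voter $i$, on which she picks her favorite sub-act from a menu $M_i\subseteq X^{P_i}$; and events decided by swap ballots. A \emph{two-stage factor} assigns a constitution to each profile of rankings $R$ and applies it throughout the section of $R$.

\begin{proposition}\label{factor}\textbf{Factorization}\\
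Every strategy-proof SCF is a product of mixed ballots and at most one two-stage factor.
\end{proposition}

A two-stage factor can be manipulated only by misreporting one's ranking. The next section describes the factors for which this never pays.

\section{Building blocks}

\subsection{Exchange factors}

Fix disjoint nonempty events $E,F$, two distinct voters $i,j$, and a set $Y\subseteq X$ with $|Y|\ge3$. Let $\tau_i,\tau_j$ be their favorite outcomes in $Y$. The \emph{exchange factor} selects $\tau_jE\oplus\tau_iF$ if $p_i(F)>p_i(E)$ and $p_j(E)>p_j(F)$. Otherwise it selects $\tau_iE\oplus\tau_jF$.

\subsection{Coherent two-stage factors}

Consider a two-stage factor, a voter $i$ and a state $\omega\notin P_i(R)$. The \emph{guarantee} of $i$ in $\omega$ at $R$ is the following outcome.
\begin{itemize}
\item If $\omega$ is fixed, it is the prescribed outcome.
\item If $\omega$ is private to $j$, it is the $R_i$-worst outcome that a type with ranking $R_j$ picks in $\omega$.
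\item If $\omega$ lies in a ballot in which $i$ can impose a sub-act $g$, it is $g(\omega)$. If she can impose neither sub-act, it is the $R_i$-worse of the ballot's two outcomes.
\end{itemize}

The factor is \emph{coherent} if the following hold whenever $R$ and $R'$ differ only in the ranking of one voter $i$.
\begin{description}
\item[(C1)] The menu $M_i(R)$ contains the restriction to $P_i(R)$ of every sub-act selected in the section of $R'$.
\item[(C2)] Each state $\omega\notin P_i(R)$ satisfies at least one of the following.
\begin{itemize}
\item[(a)] It lies in the same ballot, with the same committee, at $R$ and $R'$.
\item[(b)] It is private to the same voter $j$ at $R$ and $R'$, and each type with ranking $R_j$ picks in $\omega$ an outcome at $R$ that is at least as good for $R_i$ as the one it picks at $R'$.
\item[(c)] The guarantee of $i$ in $\omega$ at $R$ is at least as good for $R_i$ as every outcome selected in $\omega$ in the section of $R'$.
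\end{itemize}
\end{description}
Menus may contain items that are never picked.

\begin{example}\label{nested}
Let $X=\{a,b\}$. If voter 1 prefers $b$, select $b\Omega$. Otherwise, if $r$ other voters prefer $a$, she picks the event that receives $a$ from a family $\mathcal M_r$ containing $\emptyset$. This factor is coherent exactly when, at every belief, her pick from $\mathcal M_r$ is contained in her pick from $\mathcal M_{r+1}$. For instance, $\mathcal M_r$ may consist of the events with at most $r$ states.
\end{example}

\subsection{Relay factors}

Fix two outcomes $a,b$. A voter \emph{supports} the one she prefers, and the \emph{level} of a profile is the number of supporters of $a$. A \emph{block} selects a sub-act with values in $\{a,b\}$ on its own nonempty event, and is active on an interval of levels within $\{0,\dots,n\}$. There are four kinds.
\begin{enumerate}
\item A swap ballot with a fixed quota, active at two or more levels.
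\item A swap ballot active at one level, whose committee is a non-decreasing function $H(m_a,m_b)$ of the numbers of supporters of $a$ and of $b$ who vote for the first sub-act.
\item An \emph{$a$-menu}, active at level 1. This is a family of non-nested events whose union is the block's event and whose intersection is empty. The lone supporter of $a$ picks the member she finds most likely. It receives $a$, and the rest of the block's event receives $b$.
\item A \emph{$b$-menu}, active at level $n-1$ and defined symmetrically.
\end{enumerate}

A \emph{relay factor} is given by a family of blocks, with at most one menu of each kind, that obeys three requirements.
\begin{description}
\item[(R1)] Each state of the factor belongs to one or two blocks. It receives $b$ at the levels below those at which these blocks are active, and $a$ at the levels above.
\item[(R2)] If $\omega$ belongs to two blocks, one ends at some level $k$ and the other begins at $k+1$. The first is the $b$-menu, or a ballot in which every supporter of $b$ at level $k$ can impose the sub-act yielding $b$ in $\omega$. The second is the $a$-menu, or a ballot in which every supporter of $a$ at level $k+1$ can impose the sub-act yielding $a$ in $\omega$.
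\item[(R3)] The states that a menu shares with other blocks all lie in a single member of that menu.
\end{description}

The rule of Subsection \ref{illus} has two blocks: a ballot on $\{$drought, pipe failure$\}$ at level 0, and an $a$-menu on $\{$pipe failure, contamination$\}$.

\section{Characterization: Main results}

\begin{theorem}\label{general}\textbf{All strategy-proof rules}\\
An SCF is strategy-proof if and only if it is a product of mixed ballots, exchange factors, and at most one coherent two-stage factor.

Moreover, the two-stage factor can be chosen so that each of its states with $|Y_\omega|\ge3$ is attached to one voter: at every $R$, the state is private to her or fixed at her favorite outcome in $Y_\omega$.
\end{theorem}

Under anonymity the exchange factors disappear and the coherence conditions can be solved.

\begin{theorem}\label{anon}\textbf{All anonymous strategy-proof rules}\\
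An SCF is anonymous and strategy-proof if and only if it is a product of constant factors, quota ballots and relay factors.
\end{theorem}

\section{Discussion}

Theorem \ref{anon} shows what range-unanimity excludes. A quota ballot is range-unanimous only if it is simple, and a relay factor only if no block is active at level $0$ or $n$. By (R2), menus then share no states with other blocks. Isolated ballots and two-event menus give the dyadic factors of \citet{bahel}, larger menus give his quasi-dictatorial factors, and overlapping ballots give his iso-filtering factors.\footnote{We read his definition of a filter as including the property, derived in his appendix, that a state fixed at an outcome stays fixed when that outcome gains supporters.} Dropping the axiom adds mixed ballots, swap ballots that operate when all voters rank $a$ and $b$ alike, and links between ballots and menus.

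Theorem \ref{general} describes its last factor by conditions on finitely many constitutions, rather than by free parameters. Example \ref{nested} explains why: every sequence of menus with nested optimal choices produces a strategy-proof rule.

If indifferences between acts are admitted, the necessity parts of our results still apply at all profiles in $\D^N$. We do not characterize the admissible ways of breaking ties.

\section{Conclusion}

Given the voters' rankings of outcomes, a strategy-proof rule can use their remaining information only through individual menus and votes between two sub-acts. Theorem \ref{general} specifies how the rankings may allocate these rights. Under anonymity each state has at most two possible outcomes, and a menu can be offered only to a voter who ranks those two outcomes differently from everyone else.

\begin{thebibliography}{99}
\bibitem[Amanatidis et al.(2017)]{abcm} Amanatidis, G., Birmpas, G., Christodoulou, G., and Markakis, E. (2017). Truthful allocation mechanisms without payments: Characterization and implications on fairness. arXiv:1705.10706.
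\bibitem[Bahel(2024)]{bahel} Bahel, E. (2024). Anonymous and strategy-proof voting under subjective expected utility preferences. arXiv:2401.04060.
\bibitem[Bahel and Sprumont(2020)]{bs20} Bahel, E. and Sprumont, Y. (2020). Strategyproof choice of social acts. \emph{American Economic Review}, 110:596--627.
\bibitem[Bahel and Sprumont(2021)]{bs21} Bahel, E. and Sprumont, Y. (2021). Strategy-proof choice with monotonic additive preferences. \emph{Games and Economic Behavior}, 126:94--99.
\bibitem[Barber\`a et al.(1998)]{bbs} Barber\`a, S., Bogomolnaia, A., and van der Stel, H. (1998). Strategy-proof probabilistic rules for expected utility maximizers. \emph{Mathematical Social Sciences}, 35:89--103.
\bibitem[Barber\`a et al.(2005)]{bmn} Barber\`a, S., Mass\'o, J., and Neme, A. (2005). Voting by committees under constraints. \emph{Journal of Economic Theory}, 122:185--205.
\bibitem[Barber\`a and Peleg(1990)]{bp} Barber\`a, S. and Peleg, B. (1990). Strategy-proof voting schemes with continuous preferences. \emph{Social Choice and Welfare}, 7:31--38.
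\bibitem[Gibbard(1973)]{g73} Gibbard, A. (1973). Manipulation of voting schemes: A general result. \emph{Econometrica}, 41:587--601.
\bibitem[Gibbard(1977)]{g77} Gibbard, A. (1977). Manipulation of schemes that mix voting with chance. \emph{Econometrica}, 45:665--681.
\bibitem[Panda and Pramanik(2026)]{pp} Panda, A. and Pramanik, A. (2026). Obviously strategy-proof choice of social acts. arXiv:2605.30515.
\bibitem[Satterthwaite(1975)]{s75} Satterthwaite, M. (1975). Strategy-proofness and Arrow's conditions. \emph{Journal of Economic Theory}, 10:187--217.
\bibitem[Savage(1972)]{savage} Savage, L. (1972). \emph{The Foundations of Statistics}. Second edition, Dover.
\bibitem[Svensson and Torstensson(2008)]{st} Svensson, L.-G. and Torstensson, P. (2008). Strategy-proof allocation of multiple public goods. \emph{Social Choice and Welfare}, 30:181--196.
\end{thebibliography}

\section{Appendix: proofs of the results}

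Except in the two sufficiency proofs, $\varphi$ is a strategy-proof SCF.

\subsection{Preliminaries}

Given $i$ and $t_{-i}$, the \emph{option set} is $O=\{\varphi(t_i,t_{-i}):t_i\in\D\}$, and $O_Z$ is the set of restrictions of its members to $Z$. Each type obtains its favorite member of $O$. Hence $\varphi$ depends only on the voters' orderings of acts, and it is locally constant on $\D^N$.

Multiplying $p$ on an event $Z$ by $\lambda>0$ keeps a type in $\D$ for all but finitely many $\lambda$. It preserves the ranking of outcomes and the orderings of sub-acts on $Z$ and on $\bar Z$. For large $\lambda$, acts are compared first by their restrictions to $Z$. We then say that the type is \emph{focused} on $Z$. A focused type obtains its favorite member of $O_Z$.

\begin{lemma}\label{owner}\textbf{Owners}\\
If $|Y_\omega|\ge3$, there is a unique voter, the \emph{owner} of $\omega$, who obtains her favorite outcome of $Y_\omega$ in $\omega$ whenever she is focused on $\omega$.
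\end{lemma}

\begin{proof}
Fix one type focused on $\omega$ for each linear order of $Y_\omega$. On profiles of these types, the outcome in $\omega$ is a strategy-proof rule on the unrestricted domain of linear orders. It is onto: starting from any profile that yields $x$ in $\omega$, replace the types one at a time by focused types that rank $x$ first. An onto strategy-proof rule with at least three outcomes always selects the top of some fixed voter $d$ \citep{g73,s75}.

Let $d$ report one of these types with top $x$, and suppose that some $t_{-d}$ prevents $x$ in $\omega$. Replace the other types one at a time by focused types that rank $x$ last in $Y_\omega$. The outcome never becomes $x$, a contradiction. So $d$ can always obtain any $x\in Y_\omega$. Uniqueness holds because two voters can have different favorites.
\end{proof}

\paragraph{Walls.}
Let two acts $f,g$ differ exactly on $Z\neq\emptyset$. The bilinear polynomial $U_f-U_g$ determines $Z$, $f_Z$ and $g_Z$. If $\{f(\omega),g(\omega)\}=\{a,b\}$ throughout $Z$, then
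\[
U_f-U_g=(p(E)-p(F))(v(a)-v(b)),
\]
where $E,F$ partition $Z$ and one of them may be empty. Otherwise $U_f-U_g$ has rank at least two. It is then irreducible, since a reducible bilinear form is a linear form in $p$ times a linear form in $v$.

We call the following irreducible polynomials \emph{walls}:
\begin{itemize}
\item the \emph{taste walls} $v(a)-v(b)$, with $a\neq b$;
\item the \emph{belief walls} $p(E)-p(F)$, with $E,F$ disjoint and nonempty;
\item the \emph{mixed walls} $U_f-U_g$ of rank at least two.
\end{itemize}
We fix one sign for each wall and use the same name for its zero set in $T$. Thus $\D$ is the complement of the walls. A point $s$ of a wall $W$ is \emph{regular} if it lies on no other wall and $\nabla W(s)\ne0$. We write $s^+$ and $s^-$ for types \emph{next to} $s$, meaning sufficiently close to it, with $W>0$ and $W<0$ respectively. We need four facts.
\begin{description}
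\item[(W1)] If $U_f-U_g$ vanishes at a regular point of $W$, it is divisible by $W$.
\item[(W2)] Regular points are dense in each wall.
\item[(W3)] Let $G\subseteq T$ be open and connected. A locally constant function on $G\cap\D$ is constant if it agrees at $s^+$ and $s^-$ for every regular point $s\in G$ of every wall.
\item[(W4)] Each side of a mixed wall is connected.
\end{description}

Fact (W1) follows from the factorizations above. Each non-regular point of a wall is a common zero of two coprime polynomials: two walls, or a wall and a nonzero partial derivative of it. These points therefore form a closed semialgebraic subset of $T$ of codimension at least two. Removing such a set does not disconnect $G$, which gives (W3). Such a set is also nowhere dense in any smooth hypersurface. A mixed wall is smooth at $(v,p)$ unless $W(v,\cdot)$ and $W(\cdot,p)$ both vanish identically, and in that case a small change of $p$ gives a smooth point of the wall. This proves (W2). Finally, a side of a mixed wall projects onto the set of positive $p$ outside a subspace of codimension at least two. This set is connected and the fibers are open half-spaces, which gives (W4).

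\paragraph{Jumps.}
The \emph{jump} of voter $i$ at a regular point $s$ of $W$ is the polynomial
\[
J_i(s,t_{-i})=U_{\varphi(s^+,t_{-i})}-U_{\varphi(s^-,t_{-i})}.
\]
An \emph{arena} for $W$ is a product $G_1\times\dots\times G_n$ of the following form. If $W$ is mixed, each $G_j$ is $T$. If $W$ is a belief wall, $G_j$ is the convex set $T(R_j)$ of types with ranking $R_j$, for some fixed $R$. Profiles in an arena are understood to lie in $\D^N$.

\begin{lemma}\label{jump}\textbf{Independence of jumps}\\
Every jump at a regular point $s$ of $W$ is divisible by $W$. If $W$ is a mixed or belief wall, then within an arena $J_i(s,t_{-i})$ depends on $t_{-i}$ only through the signs of $W(t_j)$, $j\ne i$.
\end{lemma}

\begin{proof}
By strategy-proofness the jump is nonnegative at $s^+$ and nonpositive at $s^-$. So it vanishes at $s$, and (W1) applies.

Let $r$ be a regular point of another wall $W'$. Holding the voters other than $i$ and $j$ fixed, we have
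\[
J_i(s,r^+)-J_i(s,r^-)=J_j(r,s^+)-J_j(r,s^-).
\]
This bilinear form is divisible by $W$ and by $W'$, hence by $WW'$. It must be zero unless one wall is a taste wall and the other a belief wall. That case does not arise if $W$ is mixed. Nor does it arise if $W$ is a belief wall and $r\in T(R_j)$, since $T(R_j)$ meets no taste wall. Now apply (W3) to each of the connected sets $G_j\cap\{W>0\}$ and $G_j\cap\{W<0\}$.
\end{proof}

\subsection{Proof of Proposition \ref{factor}}

Fix a mixed or belief wall $W$ and an arena. Regular points $s_j\in G_j$ of $W$, one for each voter, define a \emph{cube} of $2^n$ profiles $(s_1^\pm,\dots,s_n^\pm)$.

A nonzero jump across $W$ replaces an act by a partner that is determined by the act and $W$. For a mixed wall it exchanges the two sub-acts defining $W$. For the wall $p(E)-p(F)$ it turns $xE\oplus yF$ into $yE\oplus xF$. Hence at most two acts occur on a cube. If two occur, let $f,g$ be their restrictions to the event $Z$ on which they differ. Then $(U_f-U_g)/W$ has constant sign on each $G_j$, so the two sides of $W$ correspond to the two possible votes of $j$ between $f$ and $g$. By strategy-proofness, the selection on the cube is a non-decreasing function $h$ of the set of votes for $f$.

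Call $W$ \emph{public} in the arena if the selection on some cube depends on at least two voters. If $W$ is not public, parallel edges of every cube carry equal jumps. Lemma \ref{jump} then gives
\begin{equation}\label{private}
J_i(s,t_{-i})\text{ is independent of }t_{-i}\text{ within the arena.}
\end{equation}

\begin{lemma}\label{public}\textbf{Public walls are ballots}\\
If $W$ is public, there is a ballot $(f,g,h)$ on an event $Z$ that determines $\varphi(t)_Z$ throughout the arena. Within the arena, jumps across $W$ affect only $Z$.
\end{lemma}

\begin{proof}
Take $Z,f,g,h$ from a cube on which $h$ depends on at least two voters.

\medskip\noindent\textbf{Step 1.} \emph{Every cube carries the same ballot.}

Change one point $s_m$, and let $h'$ describe the new cube. By Lemma \ref{jump}, the jumps of the other voters are unchanged. One of them is nonzero, so $f$ and $g$ are unchanged. Also, $h'-h$ is constant on each of the two faces defined by the vote of $m$. On at least one face $h$ is not constant, and on any such face $h'=h$. If $h$ is constant on the other face, so is $h'$. Monotonicity then forces both constants to be $1$ if $m$ votes for $f$ on that face, and $0$ otherwise. Thus $h'=h$. Repeating this reaches every cube.

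Together with Lemma \ref{jump}, this has the following consequence for any $t_{-i}$ in the arena. If the others' votes make $i$ pivotal, she obtains the one of $f,g$ that she prefers when her type is next to any regular point of $W$ in $G_i$. If they do not, her jumps across $W$ are zero. In both cases the jumps affect only $Z$.

\medskip\noindent\textbf{Step 2.} \emph{Bounds on option sets.}

Fix $i$ and $t_{-i}$. Say that $f$ is \emph{present} if, for every regular point $s\in G_i$ of $W$, it is selected on $Z$ at $s^+$ or $s^-$. Suppose that $f$ is present. An act selected next to $s$ is optimal in $O$ at $s$. Using (W2) and letting the weights outside $Z$ tend to zero, we obtain
\begin{equation}\label{bound}
U_e\le U_f\quad\text{on the closure of }W\cap G_i,\text{ for every }e\in O_Z.
\end{equation}

If $W$ is mixed, replacing $v$ by $-v$ turns (\ref{bound}) into an equality. By (W1),
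\begin{equation}\label{two}
O_Z\subseteq\{f,g\}.
\end{equation}

If $W$ is a belief wall, write $f=xE\oplus yF$, where $R_i$ ranks $x$ above $y$. Take $\omega\in E$ and $\omega'\in F$. Putting equal weights on these two states and zero elsewhere in (\ref{bound}) gives
\[
v(e(\omega))+v(e(\omega'))\le v(x)+v(y)
\]
for every $v$ with ranking $R_i$. Let $v$ approach the indicator of the outcomes ranked above $x$, and then that of the outcomes ranked above $y$. We find that neither $e(\omega)$ nor $e(\omega')$ is above $x$, and that at most one is above $y$. Consequently,
\begin{equation}\label{dom}
\text{each }e\in O_Z\text{ is weakly dominated, state by state, by }f\text{ or by }g.
\end{equation}
Next, let $e^*$ be the favorite member of $O_{\bar Z}$ for a type $(v,p)\in G_i\cap\D$. Setting $p$ to zero on $Z$ gives a limit of regular points of $W$ in $G_i$. Sufficiently near that limit, the selected act equals $e^*$ outside $Z$. Since $f$ is present,
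\begin{equation}\label{glue}
f\oplus e^*\in O.
\end{equation}

\medskip\noindent\textbf{Step 3.} \emph{If, given $t_{-i}$, every type in $G_i$ that prefers $g$ obtains $f$ on $Z$, then every type in $G_i$ does.}

The hypothesis implies that $f$ is present. If $W$ is mixed, a type that prefers $g$ and is focused on $Z$ shows that $g\notin O_Z$. By (\ref{two}), $O_Z=\{f\}$.

If $W$ is a belief wall, use the notation of Step 2. A type focused on a state of $F$ prefers $g$, and so obtains $y$ there. Hence no option yields an outcome above $y$ on $F$. By (\ref{dom}), $f$ dominates all of $O_Z$. By (\ref{glue}), each type in $G_i$ then selects its $f\oplus e^*$.

\medskip\noindent\textbf{Step 4.} \emph{A pivotal voter $i$ obtains the one of $f,g$ that she prefers, at every type in $G_i$.}

By Step 1, both sub-acts are present. For a belief wall the claim follows from (\ref{dom}) and from (\ref{glue}) applied to both $f$ and $g$.

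Let $W$ be mixed. By (\ref{two}), any jump of $i$ that affects $Z$ exchanges $f$ and $g$. It therefore has rank at least two, and occurs at a regular point $r$ of a mixed wall $W'$. Suppose that $W'\ne W$.

Choose $j\ne i$ and votes of the voters other than $j$ that make $j$ pivotal. By symmetry, assume that the vote of $i$ is $g$, and assign to $j$ the vote $f$. The map $v\mapsto-v$ preserves the regular points of $W$ and reverses the sign of $W'$. We can therefore replace each $t_l$, $l\ne i$, by a type next to a regular point of $W$ that casts the assigned vote and has the same sign of $W'$. By Lemma \ref{jump}, the jump of $i$ at $r$ is unchanged. But Step 1, applied to $j$, shows that $f$ is now selected whenever $i$ prefers $g$. By Step 3 it is selected for every type of $i$, a contradiction.

Thus only $W$ affects $Z$. The claim follows from (W3), (W4) and Step 1.

\medskip\noindent\textbf{Step 5.} If $h(C)=1$, take a minimal $C_0\subseteq C$ with $h(C_0)=1$. By Step 4, $f$ is selected at every profile of the arena at which its voters are $C_0$. By Step 3 this remains true as the members of $C\setminus C_0$ are added one at a time. The case $h(C)=0$ is symmetric.
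\end{proof}

We now prove the proposition. By Lemma \ref{public}, the public mixed walls give mixed ballots that are valid on all of $\D^N$. Fix $R$. The belief walls that are public in its section give swap ballots. All these ballots have disjoint events, because in its arena the outcome in a state of a ballot changes across that ballot's wall and across no other. Let $\psi$ be the restriction of $\varphi$ to the remaining states.

Within the section, a jump affecting $\psi$ occurs across a mixed or belief wall that is not public. By (\ref{private}) and (W3), for any $t_{-i},t'_{-i}$ in the section the polynomial
\[
U_{\psi(t_i,t_{-i})}-U_{\psi(t_i,t'_{-i})}
\]
does not depend on $t_i$. Equivalently, the change in $U_\psi$ caused by replacing $t_i$ by $t_i'$ does not depend on the other voters. Suppose that such a replacement changes the outcome in $\omega$. This change identifies the outcome in $\omega$ at $t_i$, whatever the others report. The outcome in $\omega$ at any other type of $i$ is then also independent of the others. So each remaining state is either fixed or depends on exactly one voter.

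Let $P_i(R)$ be the set of those depending on $i$. Focusing $t_i$ on $P_i(R)$ changes no vote, and so changes nothing outside $P_i(R)$. By strategy-proofness it changes nothing on $P_i(R)$ either. Thus $i$ obtains her favorite member of $O_{P_i(R)}$, for every $t_{-i}$ in the section. This sub-act does not depend on $t_{-i}$, so it is also her favorite in
\begin{equation}\label{menu}
M_i(R)=\{\varphi(t)_{P_i(R)}: t_i\in\D,\ t_{-i}\text{ has rankings }R_{-i}\}.
\end{equation}
Outside the mixed ballots, $\varphi$ is therefore a two-stage factor. \qed

\medskip
We call the constitutions just obtained \emph{canonical}. In them, a state is fixed, private or in a ballot according as its outcome in the section depends on no voter, one voter or several. By (\ref{menu}), they satisfy (C1).

\subsection{Proof of Theorem \ref{general}}

We work with the canonical constitutions. Write a swap ballot at $R$ as $(E,F,x,y,\kappa)$, where $\kappa(B)=1$ means that $xE\oplus yF$ is selected when $B=\{j:p_j(E)>p_j(F)\}$. The function $\kappa$ is non-decreasing in the membership of voters who rank $x$ above $y$, and non-increasing in that of the others.

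\begin{lemma}\label{persist}\textbf{Persistence}\\
Let $(E,F,x,y,\kappa)$ be a ballot at $R$. Obtain $R'$ by interchanging two adjacent outcomes $a,b$ in one ranking $R_i$, where $\{a,b\}\ne\{x,y\}$. Then $R'$ has a ballot $(E,F,x',y',\kappa)$ such that $(x',y')$ and $(x,y)$ coincide when $a$ and $b$ are identified.
\end{lemma}

\begin{proof}
The common boundary of $T(R_i)$ and $T(R_i')$ contains regular points of the wall $v(a)-v(b)$ with either sign of $p(E)-p(F)$. By Lemma \ref{jump}, the acts selected on the two sides of such a point coincide when $a$ and $b$ are identified. This identification keeps $x$ and $y$ distinct.

So, when $t_i\in T(R_i')$ is next to such a point, the identified sub-act on $E\cup F$ is given by $\kappa$. A state of $E$ therefore depends on several voters at $R'$, and lies in a ballot there. Its outcome changes when some $j\ne i$ crosses $p(E)-p(F)$, so this is the wall of that ballot. Comparing the identified sub-acts gives the remaining assertions.
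\end{proof}

\begin{lemma}\label{exchange}\textbf{Exchanges}\\
If a swap ballot at some $R$ contains a state $\omega$ with $|Y_\omega|\ge3$, then $\varphi$ coincides with an exchange factor on the ballot's event at all profiles.
\end{lemma}

\begin{proof}
Let the ballot be $(E,F,x,y,\kappa)$ with $\omega\in E$, and let $d$ own $\omega$.

\medskip\noindent\textbf{Step 1.} Take $z\in Y_\omega\setminus\{x,y\}$ and let $d$ raise $z$ to the top, one position at a time. Lemma \ref{persist} applies at each move as long as the ballot's outcomes are $x,y$. They cannot remain so to the end, since $d$ owns $\omega$. Hence $z$ replaces one of them at some point, and $z\in Y_{\omega'}$ for every $\omega'\in E\cup F$. By symmetry, all these states have the same range $Y$. Write $\tau_j$ for the favorite of $j$ in $Y$.

Ownership gives $\tau_d\in\{x,y\}$ at $R$; say $\tau_d=x$. Then $d$ can impose $xE\oplus yF$. The owner $d'$ of a state in $F$ can impose the sub-act that yields $\tau_{d'}$ on $F$. This cannot be the opposite sub-act. So $\tau_{d'}=y$, $d'\ne d$, and
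\begin{equation}\label{veto}
\kappa(B)=1\quad\text{whenever } d\in B\text{ or }d'\notin B.
\end{equation}

\medskip\noindent\textbf{Step 2.} Call a profile of rankings \emph{good} if it has a ballot $(E,F,x',y',\kappa)$ with this same $\kappa$. By (\ref{veto}) and ownership, $(x',y')=(\tau_d,\tau_{d'})$ at any good profile. By Lemma \ref{persist}, goodness survives any adjacent interchange other than that of $\tau_d$ and $\tau_{d'}$.

Using only such interchanges, $d$ can move to any ranking whose favorite $z$ in $Y$ differs from $\tau_{d'}$: she raises $z$ to the top, and then rearranges while keeping $z$ above the rest of $Y$. The same holds for $d'$. As $|Y|\ge3$, these moves connect all pairs $(R_d,R_{d'})$ with distinct favorites. A third voter can make any given interchange after $\{\tau_d,\tau_{d'}\}$ has been moved to a different pair. So every profile with $\tau_d\ne\tau_{d'}$ is good.

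A third voter ranks $\tau_d$ above $\tau_{d'}$ at some good profiles and below it at others. Hence $\kappa$ does not depend on her. Since $\kappa$ is not constant, (\ref{veto}) shows that $\kappa(B)=0$ exactly when $d\notin B$ and $d'\in B$. This is the exchange factor. It follows that $d$ owns every state of $E$: at good profiles she obtains her favorite there when focused, and any other voter may have a different favorite. Likewise $d'$ owns every state of $F$.

\medskip\noindent\textbf{Step 3.} Consider a section with $\tau_d=\tau_{d'}$. By symmetry it suffices to show that each $\omega\in E$ is fixed; ownership then makes its outcome $\tau_d$.

Suppose that $\omega$ lies in a ballot. By Steps 1--2, that ballot involves only $d$ and some $d''$, and it operates whenever $\tau_d\ne\tau_{d''}$. This inequality holds in the present section, so $d''\neq d'$. At a profile where both $\tau_{d'}$ and $\tau_{d''}$ differ from $\tau_d$, the state would lie in two different ballots, which is impossible.

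Suppose that $\omega$ is private. An owned state can be private only to its owner, so $\omega\in P_d$ and $F\cap P_d=\emptyset$. Some type of $d$ picks $z\ne\tau_d$ in $\omega$. Scaling down its weights on $F$, we may assume that $p_d(E)>p_d(F)$. Now let $d'$ be focused on $\omega$ with true favorite $z$. She obtains $\tau_d$ in $\omega$ by telling the truth, and $z$ by reporting her ranking in the present section. This contradicts strategy-proofness.
\end{proof}

Remove the mixed ballots and the exchange factors. What remains is a two-stage factor satisfying (C1), in which every state of a ballot has $|Y_\omega|=2$. A remaining state with $|Y_\omega|\ge3$ is therefore always private to its owner or fixed at her favorite. This is the last assertion of the theorem. The next lemma completes the proof of necessity.

\begin{lemma}\label{coherent}\textbf{Coherence}\\
The remaining two-stage factor satisfies (C2).
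\end{lemma}

\begin{proof}
Let $R,R'$ differ only in the ranking of $i$, and let $\omega\notin P_i(R)$. Given $t_{-i}$ with rankings $R_{-i}$, let $\beta(t_{-i})$ and $\beta'(t_{-i})$ be the $R_i$-best outcomes that $i$ can obtain in $\omega$ by reporting a type with ranking $R_i$ and $R'_i$ respectively. Strategy-proofness for a type focused on $\omega$ gives
\begin{equation}\label{beta}
\beta(t_{-i})\text{ is at least as good for }R_i\text{ as }\beta'(t_{-i}).
\end{equation}
The guarantee of $i$ is the worst value of $\beta$. Thus (c) holds whenever a single $t_{-i}$ makes $\beta$ worst and $\beta'$ best. This is so if one function is constant, or if they depend on different single voters. If $\omega$ is private to the same voter at $R$ and $R'$, then (\ref{beta}) is (b).

We may therefore assume that $\omega$ lies in a ballot with sides $E\ni\omega$ and $F$ at one of the two profiles, and that at the other it is private to some $j\ne i$ or lies in a ballot. All states of $E\cup F$ have the same range $\{a,b\}$. If $R_i$ and $R_i'$ rank $a,b$ alike, they are joined by adjacent interchanges that never interchange $a$ and $b$. Lemma \ref{persist} then gives (a).

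Otherwise rename the profiles $R^-$ and $R^+$ so that $i$ prefers $a$ at $R^+$. Code $a$ as 1 and $b$ as 0. For a state with range $\{a,b\}$, let $\ell^\pm(t_{-i})$ and $u^\pm(t_{-i})$ be the lowest and highest outcomes that $i$ can obtain there at $R^\pm$. Applying (\ref{beta}) in both directions gives
\begin{equation}\label{lu}
\ell^-\le\ell^+\quad\text{and}\quad u^-\le u^+.
\end{equation}
To prove (c), it suffices to find $t_{-i}$ whose votes or picks favor $a$ in $\omega$ at $R^-$ and $b$ in $\omega$ at $R^+$.

\medskip\noindent\textbf{Case 1.} \emph{At the other profile, $\omega\in P_j$.}

If $F\cap P_j=\emptyset$, rescaling $p_j$ on $F$ sets the vote of $j$ freely without changing her pick. So (c) holds.

Suppose that $\omega'\in F\cap P_j$. Since the constitution is canonical, $j$ sometimes picks each outcome in each of $\omega,\omega'$. If the ballot is at $R^+$, take a type of $j$ that picks $a$ in $\omega$ at $R^-$. The first inequality in (\ref{lu}) shows that $j$ can impose $aE\oplus bF$. The same argument in $\omega'$ shows that she can impose $bE\oplus aF$, which is impossible. If the ballot is at $R^-$, use types that pick $b$ and the second inequality.

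\medskip\noindent\textbf{Case 2.} \emph{At the other profile, $\omega$ lies in a ballot with sides $E'\ni\omega$ and $F'$.}

Suppose that $F\cap F'=\emptyset$. Put weight 1 on $\omega$, weight 2 on a state of $F'$, and negligible weights elsewhere. Then $p(E)>p(F)$ and $p(E')<p(F')$. Using a state of $F$ instead reverses both inequalities. Every voter other than $i$ can thus cast the required pair of votes, and (c) holds.

Suppose that $\omega'\in F\cap F'$. In both sections the outcome in $\omega'$ is opposite to that in $\omega$. Applying (\ref{lu}) to both states gives $\ell^-=\ell^+$ and $u^-=u^+$ in $\omega$. These functions are the results of the ballots when $i$ votes for $b$ and for $a$ in $\omega$. One of them is not constant, because each committee depends on a voter other than $i$. The ballots therefore have the same wall, and the two equalities show that they have the same committee. So (a) holds.
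\end{proof}

\paragraph{Sufficiency.}
Ballots are strategy-proof because committees are monotone. In an exchange factor, reporting one's true favorite is optimal under either division of the events, and it does not affect the division. Given that report, each of the two voters weakly prefers to control the event she finds more likely. Her true belief achieves this whenever any report does.

Consider a coherent two-stage factor. A misreport that preserves $R_i$ cannot improve any cell. Suppose that a misreport changes $R$ to $R'$, and compare the results on each cell of the constitution at $R$.
\begin{itemize}
\item On $P_i(R)$ there is no gain, by (C1).
\item In a fixed state or another voter's private state there is no gain, by (b) or (c).
\item In a ballot that is the same at $R'$ there is no gain, by monotonicity.
\item In any other ballot all states satisfy (c), so the result of the misreport is dominated by the sub-act of guarantees. That sub-act is either one that $i$ can impose or the constant worse outcome. In both cases truthful voting does at least as well.
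\end{itemize}
Summing over the cells completes the proof of Theorem \ref{general}. \qed

\subsection{Proof of Theorem \ref{anon}}

\paragraph{Necessity.} Let $\varphi$ be anonymous and strategy-proof.

\medskip\noindent\textbf{Step 1.} \emph{Reduction to two outcomes.}

An owner is unique, so anonymity gives $|Y_\omega|\le2$ for all $\omega$. Let $s$ be a regular point of a mixed wall. The selection on the cube with $s_1=\dots=s_n=s$ is symmetric in the voters. If the wall is public, its ballot is therefore a quota ballot. If not, the selection on this cube is constant, and (\ref{private}) shows that all jumps at $s$ vanish.

Remove the mixed ballots and the constant states. Let $\Omega_{ab}$ be the set of remaining states with range $\{a,b\}$. A jump affecting $\Omega_{ab}$ has the form $(p(E)-p(F))(v(a)-v(b))$ with $E\cup F\subseteq\Omega_{ab}$. The taste wall $v(a)-v(b)$ and the belief walls involving only states of $\Omega_{ab}$ cut $T$ into convex regions. By (W3), the sub-act on $\Omega_{ab}$ depends only on the regions containing the voters' types.

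This sub-act is thus a factor that uses valuations only through the comparison of $a$ and $b$. It is anonymous, and focusing on $\Omega_{ab}$ shows that it is strategy-proof. Regard it as an SCF with state space $\Omega_{ab}$ and outcome set $\{a,b\}$. There are then no mixed ballots or exchanges, so its canonical constitutions are coherent.

\medskip\noindent\textbf{Step 2.} \emph{The blocks at one level.}

By anonymity, the constitution depends only on the level, up to renaming voters. Each committee is symmetric among the supporters of $a$ and among those of $b$, and so has the form $H(m_a,m_b)$. Two voters who support the same outcome have equal private events, which must be empty. Hence only a lone supporter can have a nonempty private event.

The events on which her picks yield her preferred outcome are non-nested, since she maximizes their probability. They cover her private event and have empty intersection, since none of its states is fixed. They thus form an $a$-menu at level 1 or a $b$-menu at level $n-1$.

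\medskip\noindent\textbf{Step 3.} \emph{Consecutive levels.}

Let $i$ switch her support from $b$ to $a$, raising the level from $k$ to $k+1$. We claim that each state $\omega$ satisfies one of the following.
\begin{itemize}
\item[(i)] It lies in the same quota ballot at both levels.
\item[(ii)] It is fixed at $b$ at level $k$, or fixed at $a$ at level $k+1$.
\item[(iii)] It is fixed at neither level, every supporter of $b$ at level $k$ can secure $b$ in $\omega$, and every supporter of $a$ at level $k+1$ can secure $a$ in $\omega$.
\end{itemize}
If (C2)(a) holds, the committee is symmetric within the two groups of supporters both before and after the switch. These permutations generate all permutations of $N$, which gives (i). Condition (C2)(b) cannot hold, since no $j\ne i$ is a lone supporter both before and after.

Suppose that (C2)(a) and (ii) fail. Then $b$ occurs in $\omega$ at level $k+1$. By (C2), at level $k$ the state is private to $i$ or her guarantee is $b$. Either way she can secure $b$. Symmetrically, she can secure $a$ at level $k+1$. Anonymity and the failure of (ii) now give (iii).

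\medskip\noindent\textbf{Step 4.} \emph{Assembling the relay.}

Merge equal quota ballots at consecutive levels into one block. By Step 3, a state fixed at $a$ stays so at higher levels, and a state fixed at $b$ stays so at lower levels. A state that belongs to no block is therefore decided by a simple quota ballot. Every other state passes through consecutive blocks, and each passage satisfies (iii).

A state cannot pass through three blocks. In the middle one, a supporter of $a$ could secure $a$ at its first level and a supporter of $b$ could secure $b$ at its last. This is contradictory both for a block with one level and for a ballot with a fixed quota. So (R1) and (R2) hold.

Let $A$ be the set of states that the $a$-menu shares with other blocks, and suppose that $A\neq\emptyset$. By (R2) those blocks are ballots at level 0. Each meets $A$ on one side only, since a voter cannot impose both sub-acts. Their events are disjoint, so some profile at level 0 yields $a$ on all of $A$. By (C1), the lone supporter of $a$ has such an option. If her belief is nearly uniform on $A$ and negligible elsewhere, her pick contains $A$. The $b$-menu is symmetric, and (R3) follows.

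\paragraph{Sufficiency.}
Constant factors and quota ballots satisfy both axioms, and relay factors are anonymous. By Theorem \ref{general}, it remains to check that a relay factor is a coherent two-stage factor.

Add to each menu all subsets of its members, which changes no pick. At level 0, the only states of the $a$-menu that can receive $a$ are those it shares with other blocks. The analogous statement holds for the $b$-menu at level $n$. Hence (R3) gives (C1).

A change of ranking that preserves the comparison of $a$ and $b$ leaves the constitution unchanged, and (C2) is immediate. Any other change moves between consecutive levels. By (R1) and (R2), each state then satisfies (i), (ii) or (iii). Case (i) gives (C2)(a). In cases (ii) and (iii), for a state not private to the deviating voter, either her guarantee is her preferred outcome or the other level offers only her worse outcome. This gives (C2)(c). \qed

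\end{document}
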